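\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Growth of 1-Cocycles, the Baumslag--Gersten Group, and Vanishing of Equivariant Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the equivariant Hilbert compression of a one-relator group can be zero. For every affine isometric action of the Baumslag--Gersten group on a Hilbert space, the compression function of an orbit is $O(\log r\,\log\log r)$. A polylogarithmic bound also holds in $L^p$ for $1\leq p\leq 2$. We prove that the non-equivariant compression of this group is positive. Since the group has the Haagerup property, it follows that the Haagerup property and positive compression together do not imply positive equivariant compression.
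\end{abstract}

\section{Introduction}

\subsection{Compression exponents}

A finitely generated group $\Gamma$ has the Haagerup property if some unitary representation of $\Gamma$ carries a proper 1-cocycle. Guentner and Kaminker \cite{GK} introduced exponents that measure the rate of properness. Let $d$ be a word metric on $\Gamma$. The {\it compression function} of a Lipschitz map $f$ from $\Gamma$ to a Banach space is
$$\rho_f(r)=\inf\{\|f(g)-f(g')\|: d(g,g')\geq r\}.$$
The {\it Hilbert compression} $\alpha(\Gamma)$ is the supremum of the $\gamma\geq0$ such that $\rho_f(r)\geq cr^\gamma$, for some $c>0$ and some Lipschitz map $f$ to a Hilbert space. Allowing only orbit maps of affine isometric actions, that is, 1-cocycles, gives the {\it equivariant compression} $\alpha^\#(\Gamma)$. With $L^p$-spaces as targets one obtains $\alpha_p^\#(\Gamma)$, see \cite{NP}. For amenable groups $\alpha=\alpha^\#$, by an averaging argument of Gromov (see \cite{CTV}). For non-amenable groups $\alpha^\#\leq\frac12$ \cite{GK}.

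It is asked in \cite[Chapter 7]{CCJJV} whether one-relator groups have the Haagerup property. We consider the quantitative form of this question: does every finitely generated one-relator group have positive equivariant compression?

The known cases point to a positive answer. Cornulier and Valette \cite{CV} showed that a Baumslag--Solitar group has $\alpha^\#=1$ if it is amenable, and $\alpha^\#=\frac12$ otherwise. One-relator groups with torsion are virtually compact special by Wise \cite{Wise}, and hence have $\alpha^\#\geq\frac12$. According to the preprints \cite{OAIa,OAIb}, the same holds for all one-relator groups without Baumslag--Solitar subgroups. One-relator groups are built from HNN-extensions, and Dreesen \cite{Dre} determined the equivariant compression of an HNN-extension whose associated subgroups generate a finite group.

We show that the answer is negative. Throughout the paper, $G$ is the {\it Baumslag--Gersten group} \cite{Bau,Ger}
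$$G=\langle a,b,t\mid aba^{-1}=b^2,\ tbt^{-1}=a\rangle .$$
Eliminating $a$ gives a presentation with two generators and one relator.

\begin{Thm}\label{main}
The Baumslag--Gersten group $G$ has the following properties:
\begin{enumerate}
\item[i)] $\alpha_p^\#(G)=0$ for $1\leq p\leq2$;
\item[ii)] $\alpha(G)\geq\frac1{12}$;
\item[iii)] $G$ has the Haagerup property.
\end{enumerate}
\end{Thm}

We claim no novelty for (iii), which follows from a standard argument. It is included to show that (i) is not caused by a lack of proper cocycles.

The earlier examples with $\alpha^\#=0$ known to us are of two kinds. Some fail the Haagerup property, like infinite Kazhdan groups or the group used in \cite{Car}. The others already have $\alpha=0$, like the amenable groups of Austin \cite{Aus}. The group $G$ is of neither kind. Note also that $G$ is an HNN-extension of $BS(1,2)$ over an infinite cyclic subgroup, so one such extension can lower $\alpha^\#$ from $1$ to $0$.

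Part (i) comes from the following estimate. Set $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$.

\begin{Thm}\label{growth}
There is an absolute constant $C$ with the following property. Let $\psi$ be a function conditionally of negative type on $G$, with $\psi\leq1$ on $\{a,b,t\}$. For every integer $J\geq8$ there is an integer $n\geq\tow(J)$ such that
$$\psi(b^n)\leq C(J\log J)^2.$$
\end{Thm}

\begin{Cor}\label{compr}
Let $1\leq p\leq2$, and let $f$ be an orbit map of an affine isometric action of $G$ on an $L^p$-space. Then
$$\rho_f(r)=O\big((\log r\,\log\log r)^{2/p}\big)\qquad(r\to\infty).$$
\end{Cor}

\subsection{An inequality on the vertex group}

Let $B=\langle a,b\rangle\cong BS(1,2)$ be the vertex group of $G$. Since $b^{2^n}=a^nba^{-n}$, every 1-cocycle $c$ on $B$ satisfies
$$\|c(b^{2^n})\|\leq2\|c(a^n)\|+\|c(b)\|.$$
In $G$ the elements $a$ and $b$ are conjugate, so this estimate can be iterated. For the word length the factor $2$ is really there: by work of Platonov \cite{Pla}, the length of $b^{\tow(J)}$ is exponential in $J$. We show that, for cocycles and on average, the factor $2$ can be replaced by a number arbitrarily close to $1$.

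For a function $\psi$ conditionally of negative type and an integer $R\geq1$, put
\begin{equation}\label{defV}
V(g)=\frac1{2R^2}\sum_{i,j=0}^{R-1}\psi(g^{i-j}).
\end{equation}
If $\psi=\|c\|^2$, this is the variance of the $R$ points $c(1),c(g),\dots,c(g^{R-1})$.

\begin{Thm}\label{vertex}
Let $0<\eps\leq\frac18$ and $\kappa=\eps^3/12$, and let $R\geq288\,\eps^{-5}$ be an even integer. For every function $\psi$ conditionally of negative type on $B$ and every integer $n\geq1$,
$$\sum_{k\geq1}\kappa(1-\kappa)^{k-1}\,V\big(b^{2^{kn}}\big)\;\leq\;(1+4\eps)\,V(a^n)+\frac2\eps\,V(b).$$
\end{Thm}

Iterating a quadratic inequality along a recursive structure is a familiar way to bound distortion, as for the diamond graphs of \cite{NR}. Here the resulting bound holds only for equivariant maps, as Theorem \ref{main}(ii) shows.

Section \ref{Prelim} fixes notation and states the classical facts that we use. Section \ref{Metric} contains two lemmas on the word metric of $G$. Theorem \ref{vertex} is proved in Section \ref{PfVertex}. In Section \ref{PfGrowth} we deduce Theorem \ref{growth}, Corollary \ref{compr} and Theorem \ref{main}(i). The other two parts of Theorem \ref{main} are proved in Section \ref{Embed}.

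\section{Preliminaries}\label{Prelim}

A kernel $K$ on a set is {\it conditionally of negative type} if $K(x,y)=\|\Phi(x)-\Phi(y)\|^2$ for some map $\Phi$ to a Hilbert space. A function $\psi$ on a group is conditionally of negative type if the kernel $\psi(g^{-1}g')$ is. In that case $\psi$ is symmetric and $\sqrt\psi$ is subadditive. Convergent sums and integrals of such kernels, with non-negative weights, are again conditionally of negative type. We need four classical facts; see \cite[Appendix C]{BHV} and \cite{WW}.

\begin{itemize}
\item (Schoenberg) If $K$ is conditionally of negative type and $\tau>0$, there are unit vectors $\xi(x)$ in a Hilbert space with $\langle\xi(x),\xi(y)\rangle=e^{-\tau K(x,y)}$. For $K(g,g')=\psi(g^{-1}g')$, they can be chosen to form an orbit of a unitary representation.
\item For $1\leq p\leq2$, the kernel $\|x-y\|_p^p$ on an $L^p$-space is conditionally of negative type.
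\item A separable Hilbert space embeds isometrically in a real $L^1$-space over a probability space.
\item (Minty \cite{Min}) Let $\Phi$ be a map from a subset of a metric space $(M,d)$ to a Hilbert space, with $\|\Phi(x)-\Phi(y)\|^2\leq d(x,y)$. Then $\Phi$ extends to a map on $M$ satisfying the same inequality.
\end{itemize}

We write $|g|$ for the word length in $G$ with respect to $\{a,b,t\}$, and $d(g,g')=|g^{-1}g'|$. The subgroup $B$ always carries the metric induced from $G$. It is isomorphic to $\Z[\frac12]\rtimes\Z$. We write its elements uniquely as $b^xa^m$, with $x\in\Z[\frac12]$ and $m\in\Z$, so that $a^mb^xa^{-m}=b^{2^mx}$.

Let $\T$ be the Bass--Serre tree of the HNN-extension $G$ (see \cite{Serre}). Its vertices are the cosets $gB$, and $gB$ is adjacent to $gtB$. A word $w$ in $a^{\pm1},b^{\pm1},t^{\pm1}$ traces a path in $\T$ starting at the vertex $B$. This path is closed exactly when $w$ represents an element of $B$. In that case, cut $w$ after every prefix that represents an element of $B$. We call the resulting subwords the {\it blocks} of $w$.

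An excursion from a vertex of a tree leaves and returns through the same edge. So, by Britton's lemma, there are two types of blocks:
\begin{itemize}
\item an {\it $a$-block} is a letter $a^{\pm1}$, or a word $tw't^{-1}$ where $w'$ represents a power of $b$;
\item a {\it $b$-block} is a letter $b^{\pm1}$, or a word $t^{-1}w't$ where $w'$ represents a power of $a$.
\end{itemize}
A block represents $a^n$ or $b^n$ according to its type, and we call $n$ its {\it exponent}. If $w$ represents $b^xa^m$, then $m$ is the sum of the exponents of the $a$-blocks, and
\begin{equation}\label{value}
x=\sum_i n_i2^{h_i}.
\end{equation}
Here $n_i$ is the exponent of the $i$-th $b$-block, and $h_i$ is the sum of the exponents of the $a$-blocks that precede it.

\section{On the Word Metric of $G$}\label{Metric}

The first lemma is a form of Platonov's estimate \cite{Pla}. We give a short proof.

\begin{Lem}\label{distortion}
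If $j\geq0$ and $n\geq\tow(j+3)$, then $|b^n|>2^j$.
\end{Lem}

\begin{proof}
For $\ell\geq1$, let $D(\ell)$ be the largest integer $n$ such that $|a^n|\leq\ell$ or $|b^n|\leq\ell$. Then $D$ is non-decreasing and $D(1)=1$. Fix $j\geq1$, and put $L=2^j$ and $D'=D(L/2)$.

Let $2\leq\ell\leq L$, and let $w$ be a word of length at most $\ell$ that represents $a^n$ or $b^n$. It has at most $L$ blocks, and their exponents are at most $D(\ell-1)$ in absolute value. So $|n|\leq L\,D(\ell-1)$ if $w$ represents $a^n$.

Suppose that $w$ represents $b^n$. The exponents of the $a$-blocks then add up to $0$. Hence each $h_i$ in (\ref{value}) can be computed either from the $a$-blocks on the left or from those on the right. At most one block is longer than $L/2$, so one of the two computations avoids it. This gives $|h_i|\leq LD'$, and therefore $|n|\leq L\,2^{LD'}D(\ell-1)$.

In both cases $|n|\leq2^{2LD'}D(\ell-1)$. Thus $D(\ell)\leq2^{2LD'}D(\ell-1)$ for $2\leq\ell\leq L$, and $D(L)\leq2^{2L^2D'}$. In terms of $E_j=4^{j+2}D(2^j)$ this reads
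$$E_j\leq2^{2j+4+E_{j-1}/2}\leq2^{E_{j-1}},$$
where we used $E_{j-1}/2\geq2\cdot4^j\geq2j+4$. As $E_0=16=\tow(3)$, we get $D(2^j)<E_j\leq\tow(j+3)$.
\end{proof}

The second lemma is needed only in Section \ref{Embed}.

\begin{Lem}\label{induced}
Every $g\in B$ is a product, in some order, of $N$ letters $b^{\pm1}$ and of powers $a^{m_1},\dots,a^{m_l}$, with
$$N+|a^{m_1}|+\dots+|a^{m_l}|\leq|g|.$$
\end{Lem}

\begin{proof}
Let $\omega(g)$ be the least value of the left-hand side over all such products; $\omega$ is subadditive. We show by induction on the length of a word $w$ representing $g\in B$ that $\omega(g)$ is at most this length. It suffices to treat a single block. The claim is clear for letters and for $a$-blocks.

Let $w=t^{-1}w't$, where $w'$ represents $a^n$, so that $g=b^n$. Then $n$ is the sum of the exponents $n_i$ of the $a$-blocks of $w'$. Such a block is either a letter, and then $\omega(b^{n_i})\leq1$, or a word $tw_it^{-1}$ where $w_i$ represents $b^{n_i}$. In the second case, $\omega(b^{n_i})$ is at most the length of $w_i$ by induction. So $\omega(b^n)\leq\sum_i\omega(b^{n_i})$ is at most the length of $w'$.
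\end{proof}

\section{Proof of Theorem \ref{vertex}}\label{PfVertex}

As $\tau\searrow0$, the functions $(1-e^{-\tau\psi})/\tau$ increase to $\psi$. By Schoenberg's theorem and monotone convergence, we may therefore assume that
$$\psi(g)=\|\pi(g)\xi-\xi\|^2$$
for a unitary representation $\pi$ of $B$ and a vector $\xi$.

For $\lambda$ in the unit circle, put $F(\lambda)=|\frac1R\sum_{i=0}^{R-1}\lambda^i|^2\in[0,1]$. Expanding (\ref{defV}) gives
$$V(g)=\big\langle(1-F(\pi(g)))\xi,\xi\big\rangle.$$
Define
$$u=\pi(a^n),\qquad s=1-F(\pi(b)),\qquad q=\sum_{k\geq1}\kappa(1-\kappa)^{k-1}u^ksu^{-k}.$$
The operators $s$ and $q$ are positive contractions in the commutative $C^*$-algebra generated by the $\pi(b^x)$, $x\in\Z[\frac12]$. The choice of geometric weights gives
\begin{equation}\label{shift}
u^{-1}qu=\kappa s+(1-\kappa)q.
\end{equation}
Put
$$X=\langle q\xi,\xi\rangle,\qquad Y=V(a^n),\qquad Z=V(b)=\langle s\xi,\xi\rangle.$$
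Since $a^{kn}ba^{-kn}=b^{2^{kn}}$, the number $X$ is the left-hand side in Theorem \ref{vertex}. We must show that $X\leq(1+4\eps)Y+2Z/\eps$.

We compare $\xi$ with the vector $z=F(u)\xi$.

\medskip
{\bf Claim 1:} $\|\xi-z\|^2\leq Y$ and $\|uz-z\|^2\leq16Y/R^2$.

\medskip
The first inequality follows from $(1-F)^2\leq1-F$. As $R$ is even, we can factor $1+\lambda^{R/2}$ out of $\sum_i\lambda^i$, which gives $F(\lambda)\leq\frac14|1+\lambda^{R/2}|^2$. Hence
$$|1-\lambda^R|^2\leq4|1-\lambda^{R/2}|^2=16-4|1+\lambda^{R/2}|^2\leq16(1-F(\lambda)).$$
Therefore
$$|\lambda-1|^2F(\lambda)^2\leq|\lambda-1|^2F(\lambda)=\frac{|1-\lambda^R|^2}{R^2}\leq\frac{16}{R^2}(1-F(\lambda)),$$
and the second inequality follows from the spectral theorem.

\medskip
Now define the commuting self-adjoint operators
$$P=1-(1-\eps)s,\qquad Q=1-(1-\eps)q,\qquad y=\kappa(P-Q)Q^{-1}.$$
They satisfy $\eps\leq P\leq1$, $\eps\leq Q\leq1$ and $\|y\|\leq\kappa/\eps\leq\frac12$.

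\medskip
{\bf Claim 2:} $(1-\eps)X\leq Y+Z/\eps+\kappa^{-1}\langle yz,z\rangle$.

\medskip
We have $QP^{-1}-Q=(1-\eps)sQP^{-1}\leq s/\eps$. Moreover, for any positive invertible operator $A$, expanding $\|A^{1/2}\xi-A^{-1/2}z\|^2\geq0$ gives
$$\langle A\xi,\xi\rangle-2\re\langle\xi,z\rangle\geq-\langle A^{-1}z,z\rangle.$$
Using this with $A=QP^{-1}$, we get
\begin{eqnarray*}
\|\xi-z\|^2-(1-\eps)X+Z/\eps&=&\langle(Q+s/\eps)\xi,\xi\rangle-2\re\langle\xi,z\rangle+\|z\|^2\\
&\geq&\langle QP^{-1}\xi,\xi\rangle-2\re\langle\xi,z\rangle+\|z\|^2\\
&\geq&\langle(1-PQ^{-1})z,z\rangle\\
&=&-\kappa^{-1}\langle yz,z\rangle.
\end{eqnarray*}
Claim 2 now follows from Claim 1.

\medskip
It remains to bound $\langle yz,z\rangle$. We have no control on $\|z\|$. Instead we use that $y$ is, up to second order, of the form $u^{-1}\Lambda u-\Lambda$, and that $z$ is almost fixed by $u$.

\medskip
{\bf Claim 3:} $\kappa^{-1}\langle yz,z\rangle\leq\eps(X+Y+Z)$.

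\medskip
By (\ref{shift}) we have $u^{-1}Qu=\kappa P+(1-\kappa)Q=Q(1+y)$. So $\Lambda=\log Q$ satisfies $u^{-1}\Lambda u-\Lambda=\log(1+y)$. Since $r\leq\log(1+r)+r^2$ for $|r|\leq\frac12$, we obtain
\begin{equation}\label{two}
\langle yz,z\rangle\leq\langle\Lambda uz,uz\rangle-\langle\Lambda z,z\rangle+\|yz\|^2.
\end{equation}
From $q^2\leq q$, $s^2\leq s$ and Claim 1,
$$\|qz\|\leq\sqrt X+\sqrt Y,\qquad\|sz\|\leq\sqrt Z+\sqrt Y.$$
We have $0\leq-\Lambda\leq Q^{-1}-1\leq q/\eps$. As $\Lambda$ commutes with $q$, this gives $\|\Lambda z\|\leq\|qz\|/\eps$. Write $e=uz-z$. Since $\Lambda\leq0$,
\begin{eqnarray*}
\langle\Lambda uz,uz\rangle-\langle\Lambda z,z\rangle&=&2\re\langle\Lambda z,e\rangle+\langle\Lambda e,e\rangle\\
&\leq&\frac8{\eps R}\sqrt Y\big(\sqrt X+\sqrt Y\big)\;\leq\;\frac{12}{\eps R}(X+Y).
\end{eqnarray*}
Next, $y=\kappa(1-\eps)Q^{-1}(q-s)$, so
$$\|yz\|^2\leq\frac{\kappa^2}{\eps^2}\big(\sqrt X+2\sqrt Y+\sqrt Z\big)^2\leq\frac{6\kappa^2}{\eps^2}(X+Y+Z).$$
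Inserting both estimates in (\ref{two}) yields
$$\kappa^{-1}\langle yz,z\rangle\leq\Big(\frac{12}{\kappa\eps R}+\frac{6\kappa}{\eps^2}\Big)(X+Y+Z).$$
By the choice of $\kappa$ and $R$, each of the two fractions is at most $\eps/2$. This proves Claim 3.

\medskip
Claims 2 and 3 give
$$(1-2\eps)X\leq(1+\eps)Y+(\eps+\eps^{-1})Z.$$
For $\eps\leq\frac18$ we have $1+\eps\leq(1-2\eps)(1+4\eps)$ and $\eps+\eps^{-1}\leq2(1-2\eps)/\eps$. The theorem follows.
\hfill$\square$

\section{Proof of Theorem \ref{growth} and applications}\label{PfGrowth}

\subsection{Proof of Theorem \ref{growth}}

Take $\eps=1/J$, $\kappa=\eps^3/12$ and $R=288J^5$, and define $V$ by (\ref{defV}). The normalization of $\psi$ gives $\psi(g)\leq|g|^2$. The identity $b^{2l+i}=ab^la^{-1}b^i$, for $i\in\{0,1\}$, shows by induction that $|b^l|\leq3\log_2l+1$ for $l\geq1$. Hence
\begin{equation}\label{top}
V(b)=O(\log^2J).
\end{equation}

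The stable letter enters only through $a^m=tb^mt^{-1}$. This gives $\sqrt{\psi(a^m)}\leq\sqrt{\psi(b^m)}+2$, and so $\psi(a^m)\leq(1+\eps)\psi(b^m)+4(1+J)$. Averaging, we get
\begin{equation}\label{edge}
V(a^n)\leq(1+\eps)V(b^n)+4J\qquad(n\geq1).
\end{equation}

Let $k_1,k_2,\dots$ be independent random variables, each taking the value $k\geq1$ with probability $\kappa(1-\kappa)^{k-1}$. Define random integers by
$$n_0=1,\qquad n_{j+1}=2^{k_{j+1}n_j}.$$
Then $n_j\geq\tow(j)$ always. Let $M_j$ be the expectation of $V(b^{n_j})$, so that $M_0=V(b)$. Apply Theorem \ref{vertex} conditionally on $n_j$, and then (\ref{edge}):
\begin{eqnarray*}
M_{j+1}&\leq&(1+4\eps)\big((1+\eps)M_j+4J\big)+2J\,V(b)\\
&\leq&e^{5/J}M_j+6J+2J\,V(b).
\end{eqnarray*}
After $J$ steps we obtain, using (\ref{top}),
$$M_J\leq e^5\big(V(b)+6J^2+2J^2V(b)\big)=O(J^2\log^2J).$$

Some value $N$ of $n_J$ satisfies $V(b^N)\leq M_J$. In the sum that defines $V(b^N)$, one of the $R(R-1)$ terms with $i\neq j$ satisfies
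$$\psi\big(b^{(i-j)N}\big)\leq\frac{2R^2}{R(R-1)}M_J\leq4M_J.$$
We take $n=|i-j|N\geq\tow(J)$.
\hfill$\square$

\subsection{Actions on $L^p$-spaces}

\begin{proof}[Proof of Corollary \ref{compr} and Theorem \ref{main}(i)]
The function $\psi(g)=\|f(g)-f(1)\|_p^p$ is conditionally of negative type. After multiplying it by a constant, we may assume that $\psi\leq1$ on $\{a,b,t\}$. For $r\geq2$, put $J=\lceil\log_2r\rceil+8$, and let $n$ be given by Theorem \ref{growth}. By Lemma \ref{distortion}, $|b^n|>2^{J-3}\geq r$. So $\rho_f(r)^p=O((J\log J)^2)$, which is the corollary. In particular $\rho_f$ is not bounded below by any positive power of $r$, and $\alpha_p^\#(G)=0$.
\end{proof}

\begin{remark}
The same proof applies to isometric actions on any metric space in which some power of the distance is conditionally of negative type.
\end{remark}

\begin{Ex}
For $k\geq4$, consider Higman's group \cite{Hig}
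$$H_k=\langle a_i\ (i\in\Z/k\Z)\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\rangle,$$
and let $\theta$ be the automorphism $a_i\mapsto a_{i-1}$. Let $\psi$ be conditionally of negative type on $H_k$. Then $h\theta^j\mapsto\sum_{i\in\Z/k\Z}\psi(\theta^i(h))$ is conditionally of negative type on $H_k\rtimes\langle\theta\rangle$, and it dominates $\psi$ on $H_k$. Pull it back to $G$ by $a\mapsto a_0$, $b\mapsto a_1$, $t\mapsto\theta$. Theorem \ref{growth} then gives, for each $J\geq8$, an integer $n\geq\tow(J)$ with $\psi(a_1^n)=O((J\log J)^2)$. We draw no conclusion about $\alpha^\#(H_k)$, since we have not proved an analogue of Lemma \ref{distortion} for these groups.
\end{Ex}

\section{Embeddings of $G$ in Hilbert space}\label{Embed}

\subsection{The Haagerup property}

We find free-by-solvable subgroups, as Kropholler \cite{Kro} did for generalized Baumslag--Solitar groups; see also \cite{CV}.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
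Put $b_j=t^{-j}bt^j$, so that $b_{j-1}b_jb_{j-1}^{-1}=b_j^2$. The group $\Gamma_n=\langle b_0,\dots,b_n\rangle$ is the iterated amalgam of the copies $\langle b_{j-1},b_j\rangle$ of $B$, for $1\leq j\leq n$. The kernel of the homomorphism $G\to\Z$ given by the exponent sum of $t$ is an increasing union of conjugates of the groups $\Gamma_n$.

On $\R^{n+1}$, with coordinates $x_0,\dots,x_n$, define functions $y_{-1}=0$ and $y_j=x_j2^{-y_{j-1}}$. Thus $y_j$ depends only on $x_0,\dots,x_j$. Let $\sigma_j$ be the bijection of $\R^{n+1}$ that adds $2^{y_{j-1}}$ to $x_j$ and fixes the other coordinates. It increases $y_j$ by $1$, and so $\sigma_{j-1}^{-1}\sigma_j\sigma_{j-1}=\sigma_j^2$. Hence $b_j\mapsto\sigma_j^{-1}$ defines a homomorphism on $\Gamma_n$. Its image lies in the solvable group of all transformations
$$(x_j)_j\mapsto\big(x_j+f_j(x_0,\dots,x_{j-1})\big)_j.$$

Every non-trivial normal subgroup of $B$ contains a non-trivial power of $b$, and each $\sigma_j$ has infinite order. So the homomorphism is injective on the vertex groups of the amalgam. Its kernel therefore acts freely on a tree, and is free.

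Free groups have the Haagerup property, and this property is stable under increasing unions and under extensions with amenable quotient \cite[Section 6.1]{CCJJV}. So it holds for each $\Gamma_n$, and then for $G$.
\end{proof}

\subsection{Embedding the vertex group}

\begin{Prop}\label{embedB}
There are a constant $C_1$ and a map $\Phi$ from $B$ to a Hilbert space such that, for all $g,g'\in B$,
$$\|\Phi(g)-\Phi(g')\|^2\leq d(g,g')\leq C_1\big(1+\|\Phi(g)-\Phi(g')\|\big)^6.$$
\end{Prop}

The third step of the proof adapts the construction of walls on wreath products by Cornulier, Stalder and Valette \cite{CSV}.

\begin{proof}
Write $\delta(h)=|a^h|$. For $x\in\Z[\frac12]$ and $h\in\Z$, let $[x]_h$ be the distance from $2^{-h}x$ to $\Z$. The function $x\mapsto[x]_h$ is subadditive. It is conditionally of negative type, because the circle $\R/\Z$ embeds isometrically in $L^1$. For fixed $x$, it vanishes when $h$ is sufficiently negative, and it is at most $2^{-h}|x|$. In particular $[2^m]_h=2^{m-h}$ for $h>m$, and $[2^m]_h=0$ for $h\leq m$.

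\medskip
\noindent{\bf Step 1: digits.} Every $x\in\Z[\frac12]$ has a signed binary expansion
$$x=\sum_{h\in S(x)}\pm2^{h-1},$$
where the finite set $S(x)\subset\Z$ contains no two consecutive integers. To find it, use repeatedly that an odd integer is $\pm1$ modulo $4$. Let $h\in S(x)$. Modulo $\Z$, the number $2^{-h}x$ differs from $\frac12$ by less than $\frac18+\frac1{32}+\dots=\frac16$. So
\begin{equation}\label{digit}
[x]_h\geq\tfrac13\qquad(h\in S(x)).
\end{equation}

\noindent{\bf Step 2: the edge group.} Put $\lambda(x)=\sum_h\delta(h)[x]_h$. This function is finite, subadditive and conditionally of negative type.

Let $n$ be a non-zero integer. The elements of $S(n)$ are positive, so (\ref{digit}) gives
$$|b^n|\leq\sum_{h\in S(n)}(2\delta(h)+3)\leq5\sum_{h\in S(n)}\delta(h)\leq15\lambda(n).$$
By Lemma \ref{induced}, $n$ is a sum of at most $|b^n|$ terms $\pm2^m$ with $m\in\Z$ and $\delta(m)\leq|b^n|$. Since
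$$\lambda(2^m)=\sum_{i\geq1}2^{-i}\delta(m+i)\leq\delta(m)+2,$$
we get $\lambda(n)\leq3|b^n|^2$. The positive integers $|b^n|$ and $\delta(n)$ differ by at most $2$, and hence by a factor of at most $3$. So $\sigma=\sqrt\lambda$ satisfies
\begin{equation}\label{line}
\sigma(n)\leq6\,\delta(n),\qquad\delta(n)\leq45\,\sigma(n)^2\qquad(n\in\Z).
\end{equation}

The metric $\sigma(m-m')$ on $\Z$ embeds isometrically in a Hilbert space. So it equals $\|f_m-f_{m'}\|_1$ for some real functions $f_m\in L^1(\Omega)$. To a point $(\omega,r)\in\Omega\times\R$ associate the set $\{m:f_m(\omega)>r\}$, and also its complement. Let $\mu$ be the average of the two images of the product measure. This is a measure on the set of subsets $H\subset\Z$, and
\begin{equation}\label{walls}
\mu\{H:m\notin H,\ m'\in H\}=\tfrac12\sigma(m-m').
\end{equation}

\noindent{\bf Step 3: the vertex group.} For $H\subset\Z$, $g=b^xa^m$ and $g'=b^{x'}a^{m'}$, put
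$$K_H(g,g')=\left\{\begin{array}{ll}
0&\mbox{if $m,m'\in H$;}\\
1&\mbox{if exactly one of $m,m'$ lies in $H$;}\\
2-2\exp\big(-\sum_{h\in H}[x'-x]_h\big)&\mbox{if $m,m'\notin H$.}
\end{array}\right.$$
The third line defines a pseudo-metric bounded by $2$, so $K_H$ is a pseudo-metric. By Schoenberg's theorem, the third line is also $\|\xi(x)-\xi(x')\|^2$ for some unit vectors $\xi(x)$. Sending $g$ to $0$ if $m\in H$, and to $\xi(x)$ otherwise, shows that $K_H$ is conditionally of negative type. Define
$$K(g,g')=\sum_h[x'-x]_h+\int K_H(g,g')\,d\mu(H).$$

By (\ref{line}) and (\ref{walls}), $K(g,ga^n)=\sigma(n)\leq6|a^n|$. Since $gb=b^{x+2^m}a^m$, we also have
$$K(g,gb)\leq1+\sum_{i\geq1}2^{-i}\sigma(i)\leq13.$$
Lemma \ref{induced} and the triangle inequality give $K\leq13\,d$ on $B$. In particular $K$ is finite, and there is a map $\Phi$ to a Hilbert space with $\|\Phi(g)-\Phi(g')\|^2=K(g,g')/13$.

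For the other inequality, put $k=K(g,g')$ and $S=S(x'-x)$. Then $\sigma(m'-m)\leq k$, and $S$ has at most $3k$ elements by (\ref{digit}). Let $h\in S$. If $m\notin H$ and $h\in H$, then
$$K_H(g,g')\geq\min(1,2-2e^{-1/3})\geq\tfrac12.$$
So $\sigma(h-m)\leq4k$ by (\ref{walls}), and $\delta(h-m)\leq720k^2$ by (\ref{line}). Finally,
$$g^{-1}g'=\Big(\prod_{h\in S}a^{h-m-1}b^{\pm1}a^{-(h-m-1)}\Big)a^{m'-m}.$$
Hence $d(g,g')\leq3k(1440k^2+3)+45k^2$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

We glue copies of $\Phi$ along $\T$. The argument is a quantitative relative of the gluing of coarse embeddings by Dadarlat and Guentner \cite{DG}.

By Minty's theorem, $\Phi$ extends to $G$ with $\|\Phi(g)-\Phi(g')\|^2\leq d(g,g')$. For each vertex $v$ of $\T$, choose $g_v\in G$ with $v=g_vB$, and put $\Phi_v(g)=\Phi(g_v^{-1}g)$. The map $\Phi_v$ satisfies the first inequality of Proposition \ref{embedB} on $G$, and the second one on the coset $v$.

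\begin{Lem}\label{scale}
Let $C_2=4^6C_1+2$. For every integer $L\geq2$, there is a map $\eta_L$ from $G$ to a Hilbert space such that:
\begin{enumerate}
\item[a)] $\|\eta_L(g)-\eta_L(g')\|^2\leq8/L$ if $d(g,g')=1$;
\item[b)] $\|\eta_L(g)-\eta_L(g')\|^2\geq1$ if $d(g,g')\geq C_2L^6$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix an end of $\T$. The {\it ray} of a vertex $v$ is the geodesic from $v$ to this end, and $v^+$ denotes its second vertex. Choose an integer-valued function $\beta$ on the vertices with $\beta(v^+)=\beta(v)+1$. Let $U_v$ be the set of $g\in G$ such that $v$ lies on the ray of $gB$. The function $f_v(g)=d(g,G\setminus U_v)$ is integer-valued and 1-Lipschitz.

Choose $(i,\tau)$ uniformly at random in $\Z/L\Z\times\{1,\dots,L^2\}$. For $g\in G$, let $v(g)$ be the first vertex $v$ on the ray of $gB$ such that
$$\beta(v)\equiv i\pmod L\qquad\mbox{or}\qquad f_v(g)>\tau.$$

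{\bf Claim 1:} The distance from $g$ to the coset $v(g)$ is at most $L^2$.

\medskip
This is clear if $v(g)=gB$. Otherwise $v(g)=w^+$, where $g\in U_w$ and $f_w(g)\leq\tau$. A path in the Cayley graph can leave $U_w$ only by entering the coset $w^+$. The claim follows.

\medskip
{\bf Claim 2:} If $d(g,g')=1$, then $v(g)\neq v(g')$ with probability at most $3/L$.

\medskip
After exchanging $g$ and $g'$ if necessary, we have $g'B=gB$ or $g'B=(gB)^+$. Both $v(g)$ and $v(g')$ lie among the first $L+1$ vertices of the ray of $gB$. For each of these vertices $v$, the conditions $f_v(g)>\tau$ and $f_v(g')>\tau$ disagree for at most one value of $\tau$. If they all agree, then $v(g)=v(g')$, unless $g'B=(gB)^+$ and $v(g)=gB$. In that case $f_{gB}(g)=1\leq\tau$, so $\beta(gB)\equiv i$. The total probability is at most $(L+1)/L^2+1/L\leq3/L$.

\medskip
By Schoenberg's theorem there are unit vectors $\xi_v(g)$, lying in mutually orthogonal Hilbert spaces for different $v$, with
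$$\langle\xi_v(g),\xi_v(g')\rangle=\exp\big(-\|\Phi_v(g)-\Phi_v(g')\|^2/L\big).$$
Let $\eta_L(g)$ be the random vector $\xi_{v(g)}(g)$, viewed as an element of a vector-valued $L^2$-space.

If $d(g,g')=1$, then $\|\xi_v(g)-\xi_v(g')\|^2\leq2/L$ for all $v$. Together with Claim 2, this gives (a).

Suppose that $d(g,g')\geq C_2L^6$. For (b), it is enough to show that $\xi_{v(g)}(g)$ and $\xi_{v(g')}(g')$ have inner product at most $\frac12$ for every $(i,\tau)$. The inner product is $0$ unless $v(g)$ and $v(g')$ are the same vertex $v$. In that case, Claim 1 provides $h,h'\in v$ within distance $L^2$ of $g,g'$ respectively. Then $d(h,h')\geq C_1(4L)^6$, so $\|\Phi_v(h)-\Phi_v(h')\|\geq3L$. As $\|\Phi_v(g)-\Phi_v(h)\|$ and $\|\Phi_v(g')-\Phi_v(h')\|$ are at most $L$, we get $\|\Phi_v(g)-\Phi_v(g')\|\geq L$. The inner product is thus at most $e^{-L}\leq\frac12$.
\end{proof}

To finish the proof of Theorem \ref{main}(ii), put
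$$f(g)=\bigoplus_{k\geq1}\frac{2^{k/2}}k\big(\eta_{2^k}(g)-\eta_{2^k}(1)\big).$$
By Lemma \ref{scale}(a), $f$ is well defined and Lipschitz. By Lemma \ref{scale}(b), $\rho_f(C_22^{6k})\geq2^{k/2}/k$ for every $k\geq1$. So $\rho_f(r)\geq c\,r^{1/12}/\log r$ for some $c>0$ and all large $r$. Taking the direct sum of $f$ with the canonical map $G\to\ell^2(G)$ takes care of small $r$. Hence $\alpha(G)\geq\frac1{12}$.
\hfill$\square$

\begin{remark}
We have not tried to optimize the exponent $\frac1{12}$, and we do not know the exact rate in Corollary \ref{compr}. The proof of Theorem \ref{vertex} uses the Hilbert space structure, and we do not know whether $\alpha_p^\#(G)$ vanishes for $p>2$.
\end{remark}

\end{document}
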